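\documentclass[11pt,reqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}

\newcommand{\rr}{\mathbb{R}}
\newcommand{\ee}{\mathbb{E}}
\newcommand{\pp}{\mathbb{P}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Oe}{\mathcal{O}_\eta}
\newcommand{\rhosc}{\rho_{\mathrm{sc}}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\diag}{diag}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}

\title{A short proof of the $H^{1/2+\eps}$ variance bound\\ for Wigner matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

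\begin{document}
\maketitle

\begin{abstract}
Landon and Sosoe proved that $\Var(\tr\varphi(H))\le C\|\varphi\|_{H^{1/2+\eps}}^2$ when $H$ is a real symmetric Wigner matrix with smooth entry distributions and $\varphi$ is supported in the bulk of the spectrum. We give a short proof, which also removes the condition on the support. The high frequencies of $\varphi$ are handled by two applications of the Cauchy--Schwarz inequality. The first passes from a Gaussian divisible matrix to the GOE, and the second from the GOE to the GUE.
\end{abstract}

\tableofcontents

\section{Introduction}

Let $H$ be an $N\times N$ Wigner matrix with eigenvalues $\lambda_1\le\dots\le\lambda_N$. Their empirical distribution converges to the semicircle density $\rhosc(x)=\frac1{2\pi}\sqrt{(4-x^2)_+}$. For a smooth function $\varphi$, the centered linear statistic
\[
\mathcal N_N(\varphi):=\tr\varphi(H)-\ee[\tr\varphi(H)]
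\]
converges without normalization to a Gaussian random variable, with variance
\begin{equation}\label{eqn:V}
V(\varphi):=\frac12\sum_{k\ge1}k\,c_k^2+\frac{s_4}{2}c_2^2,\qquad
c_k:=\frac2\pi\int_0^\pi\varphi(2\cos\theta)\cos(k\theta)\dd\theta .
\end{equation}
Here $s_4$ is the fourth cumulant of $\sqrt NH_{12}$. Finiteness of \eqref{eqn:V} amounts to half a derivative in $L^2$. The regularity of $\varphi$ is therefore measured in the Sobolev norms
\[
\|\varphi\|_{H^s}^2:=\int_\rr(1+|\xi|^{2s})|\hat\varphi(\xi)|^2\dd\xi,\qquad
\hat\varphi(\xi):=\int_\rr\e^{\ii\xi x}\varphi(x)\dd x ,
\]
and one would like to take $s$ close to $1/2$.

Johansson \cite{Jo} conjectured, for invariant ensembles, that the central limit theorem needs nothing beyond a finite limiting variance. Kopel \cite{Ko} confirmed this for the Gaussian Unitary Ensemble (GUE). For Wigner matrices, Shcherbina \cite{Sh} reached $H^{3/2+\eps}$, and Sosoe and Wong \cite{SW} reached $H^{1+\eps}$. Landon and Sosoe \cite{LS} obtained $H^{1/2+\eps}$ for smooth entry distributions and test functions supported in a compact subset of $(-2,2)$. Cipolloni and Lopatto \cite{CiLo} have since applied that theorem to the log-determinant and the counting function.

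The proof in \cite{LS} is long. It splits $\varphi$ into dyadic frequencies and uses different arguments in several frequency ranges. Its ingredients include Bourgade's homogenization of Dyson Brownian motion \cite{Bo}, Wegner estimates, an expansion of characteristic functions to precision nearly $N^{-1}$, and the cluster functions of the Gaussian Orthogonal Ensemble (GOE) in even and odd dimension. The proof given here uses none of these. The only deep results about Wigner matrices that it needs are eigenvalue rigidity and the local semicircle law.

\subsection{Statement of main results}

\begin{defn}[Wigner matrices]\label{def:wig}
A Wigner matrix is a real symmetric $N\times N$ matrix $H$ whose entries $\{H_{ij}\}_{i\le j}$ are independent and centered, and satisfy
\[
\ee[H_{ij}^2]=\frac{1+\delta_{ij}}{N},\qquad \ee\big[|\sqrt NH_{ij}|^p\big]\le C_p\quad\text{for every }p\ge1 .
\]
The off-diagonal entries have a common law. The laws may depend on $N$, but the constants $C_p$ may not.
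\end{defn}

\begin{defn}[Smooth Wigner matrices]\label{def:smooth}
A Wigner matrix is smooth if $\sqrt NH_{ij}$ has density $h_o$ for $i<j$ and density $h_d$ for $i=j$, where each $h\in\{h_o,h_d\}$ is positive, smooth, independent of $N$, and satisfies
\begin{equation}\label{eqn:smooth}
|(\log h)^{(k)}(x)|\le C_k(1+|x|)^{C_k}\qquad\text{for every }k\ge1 .
\end{equation}
\end{defn}

This class contains the one in \cite{LS}, where sub-Gaussian tails and a relation between the diagonal and off-diagonal cumulants are also assumed. Test functions are real valued, and we always take the continuous representative.

\begin{thm}\label{thm:main}
Let $H$ be a smooth Wigner matrix and let $\eps>0$. There is a $C>0$ such that for all $N$ and all $\varphi\in H^{1/2+\eps}(\rr)$,
\[
\Var(\tr\varphi(H))\le C\|\varphi\|_{H^{1/2+\eps}}^2 .
\]
\end{thm}

The main theorem of \cite{LS} (Theorem 1.4 there) is the case in which $\varphi$ is supported in $(-2+\kappa,2-\kappa)$ for a fixed $\kappa>0$.

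\begin{cor}\label{cor:clt}
For $H$ and $\varphi$ as in Theorem \ref{thm:main}, $\mathcal N_N(\varphi)$ converges in distribution to a centered Gaussian random variable with variance $V(\varphi)$.
\end{cor}

Both statements apply to compactly supported $\varphi\in C^{1/2+\eps}$, since such functions lie in $H^{1/2+\eps/2}$.

\subsection{Methodology}

We split $\varphi$ once, at frequency $N^a$ for a small $a>0$. The low-frequency part is smooth enough for a standard resolvent computation. The high-frequency part has $H^{1/2+\eps/2}$ norm of order $N^{-a\eps/2}$. For that part it is enough to prove the theorem with a loss of $N^\delta$, where $\delta>0$ is arbitrarily small. By the reverse heat flow we may also replace $H$ by $\sqrt{1-t}\,W+\sqrt t\,G$, where $W$ is Wigner, $G$ is GOE and $t=N^{-\delta}$. Both reductions are used in \cite{LS}.

From this point \cite{LS} compares covariances of resolvents with those of the GOE, to high precision. We use instead that only an upper bound is wanted, and we bound an \emph{exponential} moment of the linear statistic. The second moment is controlled by the logarithm of the exponential moment. We can therefore afford changes of measure that cost as much as $\exp(N^{C\delta})$. There are two.

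\paragraph{From Wigner matrices to the GOE.}
Since $G$ is orthogonally invariant, $W$ may be replaced by the diagonal matrix of its eigenvalues. By rigidity, these are within Euclidean distance $N^{-1/2+\delta}$ of the eigenvalues of an independent GOE matrix. The difference is absorbed by shifting the diagonal of $\sqrt t\,G$. This costs $\exp(N^{2\delta}/t)$.

\paragraph{From the GOE to the GUE.}
Merge the spectra of two independent GOE matrices, and separate the points in odd and even positions. Each half is a rank one modification of the GUE. Cauchy--Schwarz then bounds the exponential moment for the GOE by one for the GUE, at a polynomial cost. For the GUE, the exponential moment is controlled by the variance, and the variance by the Christoffel--Darboux formula.

\subsubsection{Further discussion}

The individual tools have a history. That rigidity controls the entropy of a Gaussian divisible spectrum relative to the GOE is a principle of the local relaxation flow \cite{ESY,EY}. The Gaussian shift inequality we use is a case of Wang's Harnack inequality \cite{Wa}. Gaussian formulas for matrices were projected to eigenvalues by Boursier, Chafa\"i and Labb\'e \cite{BCL}. Chen and Li \cite{ChLi} use the same shift of a diagonal matrix to turn a transport estimate between spectra into a total variation estimate.

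The identity for merged spectra is due to Gunson \cite{Gu} and Forrester and Rains \cite{FR}. The exponential bound for determinantal processes is, up to constants, that of Breuer and Duits \cite{BD}. The reverse heat flow comes from \cite{EPRSY,ESY}, the Poisson kernel representation from \cite{Sh,SW}, and the low-frequency computation follows \cite{KKP}. The contribution of this paper is Proposition \ref{prop:goe-gue}, together with the observation that these tools combine to give Theorem \ref{thm:main}.

A recent preprint of Zhang \cite{Zh} studies the bulk estimate for Gaussian $\beta$-ensembles. It keeps the dyadic decomposition and the homogenization of \cite{LS}, and treats the mesoscopic scales by a Helffer--Sj\"ostrand representation. We do not use it. As in \cite{LS}, our argument needs smooth entry distributions and does not reach $\eps=0$.

\subsection{Organization of paper}

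Section \ref{sec:background} states the results that we quote, and Section \ref{sec:technical} states three estimates. These are proved in Sections \ref{sec:high}, \ref{sec:low} and \ref{sec:gauss}. Section \ref{sec:proof} deduces Theorem \ref{thm:main} and Corollary \ref{cor:clt}.

\section{Background}\label{sec:background}

Constants $C$ and $c$ never depend on $N$ or on the test function. The trivial bound $\Var(\tr g(H))\le N^2\|g\|_\infty^2$ lets us assume that $N$ is large. We write $|\cdot|$ for the Euclidean norm, $\|\cdot\|_{L^p}$ for norms of random variables, and $\lambda(M)\in\rr^N$ for the ordered eigenvalues of a symmetric matrix $M$. For $1/2<s<1$ we use the Sobolev inequalities
\begin{equation}\label{eqn:sobolev}
\|g\|_\infty\le C\|g\|_{H^s},\qquad
\|g(\cdot+r)-g\|_2+|r|^{1/2}\|g(\cdot+r)-g\|_\infty\le C|r|^s\|g\|_{H^s}.
\end{equation}

\subsection{Local semicircle law and rigidity}

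Let $R(z):=(H-z)^{-1}$ and $m(z):=\int(x-z)^{-1}\rhosc(x)\dd x$. The function $m$ satisfies $z=-m-1/m$, and it maps the upper half-plane conformally onto the upper half of the unit disc. Define $\gamma=(\gamma_1,\dots,\gamma_N)\in[-2,2]^N$ by $\int_{-2}^{\gamma_i}\rhosc=i/N$.

\begin{thm}[\cite{EYY}; in this generality, \cite{BK}]\label{thm:ll}
Let $H$ be a Wigner matrix and let $\delta,D>0$. Uniformly in $i,j$ and in $z$ with $|\Re z|\le5$ and $N^{-1/2}\le|\Im z|\le2$, each of the estimates
\[
|\lambda_i-\gamma_i|\le\frac{N^{\delta}}{N^{2/3}\min(i,N+1-i)^{1/3}},\qquad
|R_{ij}(z)-\delta_{ij}m(z)|\le\frac{N^\delta}{\sqrt{N|\Im z|}}
\]
holds with probability at least $1-CN^{-D}$.
\end{thm}

Sum the squares of the first estimate. On the exceptional event, use that $|\lambda(H)|^2=\tr H^2$ has polynomially bounded moments. This gives, for all $p\ge1$ and $\delta>0$,
\begin{equation}\label{eqn:rig}
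\big\||\lambda(H)-\gamma|\big\|_{L^p}\le CN^{-1/2+\delta}.
\end{equation}
For Lipschitz $f$ we have $|\sum_if(\gamma_i)-N\int f\rhosc|\le4\|f'\|_\infty$. Hence, by Cauchy--Schwarz,
\begin{equation}\label{eqn:lip}
\Big\|\tr f(H)-N\int f\rhosc\Big\|_{L^p}\le CN^\delta\|f'\|_\infty .
\end{equation}

We also use the cumulant expansion \cite{KKP}, \cite[Proposition 3.1]{LP}. If $\xi$ is a centered real random variable with cumulants $\kappa_k$, and $F$ has bounded continuous derivatives up to order four, then
\begin{equation}\label{eqn:cumulant}
\Big|\ee[\xi F(\xi)]-\sum_{k=1}^3\frac{\kappa_{k+1}}{k!}\ee[F^{(k)}(\xi)]\Big|\le C\,\ee[|\xi|^5]\,\|F^{(4)}\|_\infty .
\end{equation}

\subsection{The Gaussian ensembles}

Throughout, $G$ is a GOE matrix, that is, the Wigner matrix with Gaussian entries, and $U$ is a GUE matrix. Their ordered eigenvalues have densities proportional to
\[
\Delta(x)^\beta\prod_j\e^{-\beta Nx_j^2/4},\qquad\Delta(x):=\prod_{i<j}(x_j-x_i),
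\]
with $\beta=1$ and $\beta=2$ respectively.

Let $\psi_k$ be the Hermite functions, scaled so that they are orthonormal in $L^2(\rr)$ and $\psi_k$ is $\e^{-Nx^2/4}$ times a polynomial of degree $k$. They satisfy (see, e.g., \cite[Section 3.2]{AGZ})
\begin{gather}
\sqrt N\,x\psi_k=\sqrt k\,\psi_{k-1}+\sqrt{k+1}\,\psi_{k+1},\qquad
\tfrac2{\sqrt N}\,\psi_k'=\sqrt k\,\psi_{k-1}-\sqrt{k+1}\,\psi_{k+1},\label{eqn:rec}\\
\psi_N''=-N^2\big(1+\tfrac1{2N}-\tfrac{x^2}4\big)\psi_N .\label{eqn:ode}
\end{gather}
The classical uniform bound on Hermite functions \cite{AW,Mu} reads, in this scaling,
\begin{equation}\label{eqn:hermite}
|\psi_N(x)|\le C\omega(x)^{-1/4},\qquad\omega(x):=|4-x^2|+N^{-2/3},\qquad x\in\rr .
\end{equation}

Let $\mathcal V$ be the span of $\psi_0,\dots,\psi_{N-1}$, and let $\Pi$ be the orthogonal projection onto $\mathcal V$. The GUE eigenvalues form the determinantal process associated with $\Pi$, whose kernel is
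\begin{equation}\label{eqn:CD}
K(x,y)=\frac{\psi_N(x)\psi_{N-1}(y)-\psi_{N-1}(x)\psi_N(y)}{x-y}.
\end{equation}
For a determinantal process associated with any finite rank orthogonal projection $\Pi$ with real kernel $K$, and for bounded $g$, we have \cite[Section 2.1]{BD}
\begin{equation}\label{eqn:detvar}
\Var\Big(\sum_jg(x_j)\Big)=\|(1-\Pi)g\Pi\|_{\mathrm{HS}}^2=\frac12\iint(g(x)-g(y))^2K(x,y)^2\dd x\dd y .
\end{equation}

Finally, we need the polynomial identity \cite[Lemma 4.1]{FR}
\begin{equation}\label{eqn:gunson}
\sum_{S\subset\{1,\dots,2N\},\ |S|=N}\Delta(t_S)\Delta(t_{S^c})=2^N\Delta(t_1,t_3,\dots,t_{2N-1})\,\Delta(t_2,t_4,\dots,t_{2N}).
\end{equation}

\section{Main technical estimates}\label{sec:technical}

For a bounded function $g$ and a symmetric matrix $M$, set
\[
X_g(M):=\tr g(M)-\ee[\tr g(U)] .
\]
The first estimate concerns only the GOE. It is proved in Section \ref{sec:gauss}.

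\begin{thm}\label{thm:goe}
Let $1/2<s<1$. There is a $C>0$ such that $\ee\big[\e^{|X_g(G)|}\big]\le CN$ whenever $\|g\|_{H^s}\le1$.
\end{thm}

In Section \ref{sec:high} we deduce from it the main theorem up to a small power of $N$.

\begin{thm}\label{thm:high}
Let $H$ be a smooth Wigner matrix, and let $1/2<s<1$ and $\delta>0$. There is a $C>0$ such that $\Var(\tr g(H))\le CN^\delta\|g\|_{H^s}^2$ for all $g\in H^s(\rr)$.
\end{thm}

The last estimate has no loss, but it sees only low frequencies. It is proved in Section \ref{sec:low}. Let $P_\eta(x):=\pi^{-1}\eta/(x^2+\eta^2)$ be the Poisson kernel, so that $\hat P_\eta(\xi)=\e^{-\eta|\xi|}$.

\begin{thm}\label{thm:low}
There is a numerical constant $a>0$ with the following property. Let $H$ be a Wigner matrix and $\eta=N^{-a}$. There is a $C>0$ such that for all $\varphi$ with compact support in $(-4,4)$,
\[
\Var\big(\tr(P_\eta\star\varphi)(H)\big)\le C\|\varphi\|_{H^{1/2}}^2 .
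\]
\end{thm}

\section{High frequencies}\label{sec:high}

\subsection{Change of measure}

\begin{prop}\label{prop:shift}
Let $X(M)$ be a bounded measurable function of $\lambda(M)$. Let $W$ be a random real symmetric matrix and let $G,G'$ be GOE matrices, all three independent. For $0<t<1$,
\[
\big\|X(\sqrt{1-t}\,W+\sqrt t\,G)\big\|_{L^2}\le2+\log\ee\big[\e^{|X(G)|}\big]+\frac N{2t}\big\||\lambda(W)-\lambda(G')|^2\big\|_{L^2}.
\]
\end{prop}

\begin{proof}
For $\alpha\in\rr^N$ let $M_\alpha:=\sqrt{1-t}\,\diag(\alpha)+\sqrt t\,G$. By orthogonal invariance of $G$, the spectrum of $\sqrt{1-t}\,W+\sqrt t\,G$ has the same law as that of $M_{\lambda(W)}$. For the same reason, $M_{\lambda(G')}$ has the spectrum of a GOE matrix.

Fix $\alpha,\beta\in\rr^N$. The laws of $M_\alpha$ and $M_\beta$ differ by a shift of the diagonal entries, which are independent Gaussians of variance $2t/N$. The density of the first law with respect to the second therefore has second moment $\exp((1-t)N|\alpha-\beta|^2/(2t))$. By Cauchy--Schwarz,
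\[
\big(\ee\big[\e^{|X(M_\alpha)|/2}\big]\big)^2\le\ee\big[\e^{|X(M_\beta)|}\big]\exp\Big(\frac{N|\alpha-\beta|^2}{2t}\Big).
\]
The function $\log^2$ is concave on $[\e,\infty)$. Jensen's inequality applied to $\e^{1+Z}$ gives $\|Z\|_{L^2}\le1+\log\ee[\e^Z]$ for any random variable $Z\ge0$. Taking $Z=|X(M_\alpha)|/2$, we get
\[
\|X(M_\alpha)\|_{L^2}\le2+\log\ee\big[\e^{|X(M_\beta)|}\big]+\frac N{2t}|\alpha-\beta|^2 .
\]
Average over $\beta=\lambda(G')$. By concavity of the logarithm, the middle term becomes at most $\log\ee[\e^{|X(G)|}]$. Now set $\alpha=\lambda(W)$ and take the $L^2$ norm in $W$.
\end{proof}

\subsection{Reverse heat flow}

The next lemma is a version of the construction in \cite{EPRSY,ESY}. It is the only place where the smoothness of the entries is used.

\begin{lem}\label{lem:heat}
Let $H$ be a smooth Wigner matrix and let $n\ge2$ be an integer. For all small $t>0$ there is a Wigner matrix $W$, with moment bounds uniform in $t$, such that the laws of $H$ and $\sqrt{1-t}\,W+\sqrt t\,G$ are within $CN^2t^{n-1/2}$ in total variation. Here $G$ is a GOE matrix independent of $W$.
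\end{lem}

\begin{proof}
We treat one entry at a time. Let $h\in\{h_o,h_d\}$ have variance $\sigma^2$, and let $Z$ be a centered Gaussian of variance $\sigma^2$, independent of everything else. Define
\[
L:=\frac{\sigma^2}2\partial_x^2,\qquad h_t:=\sum_{j=0}^{n-1}\frac{(-tL)^j}{j!}h .
\]
By \eqref{eqn:smooth}, every derivative of $h$ is bounded by a polynomial times $h$. Integration by parts shows that $h_t$ has mass $1$, first moment $0$ and second moment $(1-t)\sigma^2$. The heat semigroup $\e^{tL}$ is a contraction on $L^1$, and
\[
\frac{\mathrm d}{\mathrm dt}\e^{tL}h_t=\frac{(-t)^{n-1}}{(n-1)!}\e^{tL}L^nh .
\]
Hence $\|\e^{tL}h_t-h\|_1\le Ct^n$.

Next, $|h_t-h|\le tQh$ with $Q(x)=C(1+|x|)^C$. Thus $h_t$ can be negative only where $tQ>1$, and its negative part is at most $(tQ)^nh$. Let $\zeta$ have density proportional to the positive part of $h_t$. Then all moments of $\zeta$ are bounded uniformly in $t$, the law of $\zeta+\sqrt tZ$ is within $Ct^n$ of $h$ in total variation, and
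\[
\ee[\zeta]=O(t^n),\qquad\Var(\zeta)=(1-t)\sigma^2+O(t^n).
\]
Put $\xi:=\sigma(\zeta-\ee[\zeta])/\sqrt{\Var(\zeta)}$, so that $\ee|\zeta-\sqrt{1-t}\,\xi|\le Ct^n$. Translating $\sqrt tZ$ by $r$ changes its law by at most $C|r|/\sqrt t$ in total variation. So the law of $\sqrt{1-t}\,\xi+\sqrt tZ$ is within $Ct^{n-1/2}$ of $h$. Let the $\sqrt NW_{ij}$, $i\le j$, be independent copies of the corresponding $\xi$, and sum the errors over the entries.
\end{proof}

\subsection{Proof of Theorem \ref{thm:high}}

By homogeneity we may assume $\|g\|_{H^s}=1$. Then $|X_g|\le CN$ by \eqref{eqn:sobolev}. Apply Lemma \ref{lem:heat} with $t=N^{-\delta}$ and with $n$ so large that $t^{n-1/2}\le N^{-4}$. This gives
\[
\Var(\tr g(H))\le\ee[X_g(H)^2]\le\ee\big[X_g(\sqrt{1-t}\,W+\sqrt t\,G)^2\big]+C .
\]
Both $W$ and $G'$ satisfy \eqref{eqn:rig}, so $\||\lambda(W)-\lambda(G')|^2\|_{L^2}\le CN^{-1+2\delta}$. By Proposition \ref{prop:shift} and Theorem \ref{thm:goe},
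\[
\big\|X_g(\sqrt{1-t}\,W+\sqrt t\,G)\big\|_{L^2}\le2+\log(CN)+CN^{3\delta}.
\]
Thus $\Var(\tr g(H))\le CN^{6\delta}$, and $\delta>0$ was arbitrary. \qed

\section{Low frequencies}\label{sec:low}

This section is the standard covariance computation of \cite{KKP}. We include it because we need an error term that is polynomial in the distance to the real axis.

Let $\eta=N^{-a}$ with $0<a\le1/4$. We write $Z=\Oe(B)$ if $\|Z\|_{L^p}\le C_p\eta^{-C_0}B$ for every $p\ge1$. The exponent $C_0$ is a numerical constant. It may grow from line to line, but it does not depend on $a$ or $p$. By H\"older's inequality, such bounds can be multiplied.

\subsection{Covariance of resolvents}

\begin{prop}\label{prop:cov}
Let $H$ be a Wigner matrix, and set $\alpha_k:=2/k+\delta_{k2}\,s_4/2$. Uniformly for $|\Re z|,|\Re w|\le4$ and $|\Im z|=|\Im w|=\eta$,
\[
\Gamma:=\ee\big[\tr R(z)\,(\tr R(w)-\ee[\tr R(w)])\big]=\sum_{k\ge1}\alpha_k\,(m^k)'(z)\,(m^k)'(w)+\Oe(N^{-1/2}).
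\]
\end{prop}

\begin{proof}
Write $R=R(z)$, $S=R(w)$ and $Y=\tr S-\ee[\tr S]$. Apply Theorem \ref{thm:ll} and \eqref{eqn:lip} with $\delta=a$, and use $\|R\|,\|S\|\le\eta^{-1}$ on the exceptional events. We obtain
\begin{gather}
R_{ij}=\delta_{ij}m(z)+\Oe(N^{-1/2}),\qquad S_{ij}=\delta_{ij}m(w)+\Oe(N^{-1/2}),\label{eqn:entries}\\
\tr R=Nm(z)+\Oe(1),\qquad\tr R^2=Nm'(z)+\Oe(1),\qquad Y=\Oe(1),\label{eqn:traces}\\
\frac1N\tr RS^2=\partial_w\frac{m(z)-m(w)}{z-w}+\Oe(N^{-1}).\label{eqn:RSS}
\end{gather}
By Cauchy's formula on a circle of radius $\eta/2$, the estimate for $S_{ij}$ can be differentiated in $w$.

Let $\partial=\partial_{ij}$ be the derivative in the variable $H_{ij}=H_{ji}$. Then
\begin{equation}\label{eqn:deriv}
(1+\delta_{ij})\partial R_{kl}=-R_{ki}R_{jl}-R_{kj}R_{il},\qquad(1+\delta_{ij})\partial Y=-2(S^2)_{ij}=-2\partial_wS_{ij}.
\end{equation}
Since $HR=1+zR$ and $\ee[Y]=0$, we have $z\Gamma=\sum_{i,j}\ee[H_{ij}R_{ij}Y]$. Expand each term by \eqref{eqn:cumulant}, conditionally on the other entries. Changing the value of $H_{ij}$ is a perturbation of rank at most two, so by interlacing it changes $Y$ by at most $C/\eta$. Hence $\partial^4(R_{ij}Y)$ is bounded by $C\eta^{-C_0}(1+|Y|)$ uniformly in that value. The remainders therefore sum to $\Oe(N^2\cdot N^{-5/2})$. The third and fourth cumulant terms with $i=j$ sum to $\Oe(N\cdot N^{-3/2})$. Three contributions remain.

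\emph{Second cumulants.} By \eqref{eqn:deriv}, these contribute
\[
-\frac1N\ee\big[\big((\tr R)^2+\tr R^2\big)Y\big]-\frac2N\ee[\tr RS^2]=-2m(z)\Gamma-2\partial_w\frac{m(z)-m(w)}{z-w}+\Oe(N^{-1}).
\]
Here we used \eqref{eqn:traces}, \eqref{eqn:RSS}, $\ee[Y]=0$, and $(\tr R)^2=2Nm(z)\tr R-N^2m(z)^2+\Oe(1)$.

\emph{Third cumulants, $i\ne j$.} From \eqref{eqn:deriv},
\[
\partial R_{ij}=-R_{ii}R_{jj}-R_{ij}^2,\qquad\partial^2R_{ij}=6R_{ii}R_{jj}R_{ij}+2R_{ij}^3,\qquad\partial^2Y=2\partial_w(S_{ii}S_{jj}+S_{ij}^2).
\]
By \eqref{eqn:entries}, it follows that
\[
\partial^2(R_{ij}Y)=\big(6m(z)^2Y+2(m^2)'(w)\big)R_{ij}+4m(z)^2(S^2)_{ij}+\Oe(N^{-1}).
\]
Any matrix $M$ satisfies $|\sum_{i\ne j}M_{ij}|\le2N\|M\|$. So the sum over $i\ne j$ is $\Oe(N)$. The third cumulant is $O(N^{-3/2})$, and the contribution is $\Oe(N^{-1/2})$.

\emph{Fourth cumulants, $i\ne j$.} We have $\partial^3R_{ij}=-6R_{ii}^2R_{jj}^2+\Oe(N^{-1})$. The terms $\partial^2R_{ij}\,\partial Y$ and $R_{ij}\,\partial^3Y$ contain an off-diagonal factor. Therefore
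\[
\partial^3(R_{ij}Y)=-6m(z)^4Y-6m(z)^2(m^2)'(w)+\Oe(N^{-1/2}).
\]
As $\ee[Y]=0$, the contribution is $-s_4m(z)^2(m^2)'(w)+\Oe(N^{-1/2})$.

Altogether,
\[
(z+2m(z))\Gamma=-2\partial_w\frac{m(z)-m(w)}{z-w}-s_4m(z)^2(m^2)'(w)+\Oe(N^{-1/2}).
\]
The equation $z=-m-1/m$ gives
\[
\frac{m(z)-m(w)}{z-w}=\sum_{k\ge1}m(z)^km(w)^k,\qquad z+2m(z)=-\frac{m(z)}{m'(z)} .
\]
Dividing by $z+2m(z)$, whose modulus is $|z^2-4|^{1/2}\ge\eta$, we obtain the claim.
\end{proof}

\subsection{Proof of Theorem \ref{thm:low}}

By approximation we may assume that $\varphi$ is smooth. We have
\[
\tr(P_\eta\star\varphi)(H)=\frac1\pi\int\varphi(x)\Im\tr R(x+\ii\eta)\dd x .
\]
Apply Proposition \ref{prop:cov} with $z$ and $w$ in both half-planes, and integrate. This gives
\[
\Var\big(\tr(P_\eta\star\varphi)(H)\big)\le\sum_{k\ge1}\alpha_kb_k^2+C\eta^{-C_0}N^{-1/2}\|\varphi\|_1^2,
\]
where
\[
b_k:=\frac1\pi\int\varphi(x)\Im(m^k)'(x+\ii\eta)\dd x .
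\]
Choose $a:=\min(1/4,1/(2C_0))$. The last term in the variance bound is then at most $C\|\varphi\|_2^2$. Since $|\alpha_k|\le C/k$, it remains to bound $\sum_kb_k^2/k$.

Let $v_k(x,y):=\Re\,m(x+\ii y)^k$. The Dirichlet integral is conformally invariant, and $m$ maps the upper half-plane onto the half disc, where $v_k$ becomes $r^k\cos k\theta$. Hence
\[
\iint_{y>0}\nabla v_k\cdot\nabla v_l=\frac{\pi k}2\,\delta_{kl}.
\]
Let $u(x,y):=(P_{y-\eta}\star\varphi)(x)$ for $y>\eta$. Since $-\partial_yv_k=\Im(m^k)'$, Green's formula gives $\pi b_k=\iint_{y>\eta}\nabla u\cdot\nabla v_k$. Bessel's inequality for the vector field $\mathbf 1_{\{y>\eta\}}\nabla u$ now yields
\[
2\pi\sum_{k\ge1}\frac{b_k^2}k\le\iint_{y>\eta}|\nabla u|^2=\frac1{2\pi}\int|\xi|\,|\hat\varphi(\xi)|^2\dd\xi .
\]
This completes the proof. \qed

\section{Estimates for the Gaussian ensembles}\label{sec:gauss}

\subsection{From the GOE to the GUE}

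\begin{prop}\label{prop:goe-gue}
There is a numerical constant $C$ such that for every bounded measurable $g$,
\[
\big(\ee\big[\e^{\tr g(G)}\big]\big)^2\le CN^{5/4}\e^{4\|g\|_\infty}\,\ee\big[\e^{2\tr g(U)}\big].
\]
\end{prop}

\begin{proof}
Merge the spectra of two independent GOE matrices, and label the points $x_1<y_1<x_2<\dots<x_N<y_N$. By \eqref{eqn:gunson}, their joint density is proportional to
\[
\Delta(x)\Delta(y)\prod_j\psi_0(x_j)\psi_0(y_j).
\]
Put $v:=\e^{2g}$. By Cauchy--Schwarz,
\begin{equation}\label{eqn:CS}
\big(\ee\big[\e^{\tr g(G)}\big]\big)^2=\ee\Big[\prod_j\sqrt{v(x_j)v(y_j)}\Big]\le\Big(\ee\Big[\prod_jv(x_j)\Big]\,\ee\Big[\prod_jv(y_j)\Big]\Big)^{1/2}.
\end{equation}
The set $\{y_j\}$ has the law of $\{-x_j\}$, and $U$ has the law of $-U$. So it suffices to bound $\ee[\prod_jv(x_j)]$ by the right side of the proposition.

We first find the law of $x$. For any basis $q_0,\dots,q_{N-1}$ of $\mathcal V$, the product $\Delta(y)\prod_j\psi_0(y_j)$ is a constant multiple of $\det(q_k(y_j))$. Integrate each $y_j$ over $(x_j,x_{j+1})$, with $x_{N+1}=\infty$. Adding to each row the rows below it, we get
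\[
\det\Big(\int_{x_j}^{x_{j+1}}q_k\Big)=\det\Big(\int_{x_j}^\infty q_k\Big).
\]
Take $q_k=-\psi_k'$ for $k\le N-2$ and $q_{N-1}=\sqrt N\psi_0$. This is a basis, because the polynomial factors have degrees $1,\dots,N-1$ and $0$. The density of $x$ is therefore proportional to $\det(\psi_k(x_j))\det(\tilde\psi_k(x_j))$, where
\[
\tilde\psi_k:=\psi_k\quad(k\le N-2),\qquad\tilde\psi_{N-1}(x):=\Phi(x):=\sqrt N\int_x^\infty\psi_0 .
\]
This differs from the GUE density in a single column.

Let $A_{jk}:=\langle\psi_j,v\psi_k\rangle$, $b_j:=\langle\psi_j,v\Phi\rangle$ and $d_j:=\langle\psi_j,\Phi\rangle$, where the indices of $A$ and $b$ run from $0$ to $N-1$. Andr\'eief's identity gives $\det A=\ee[\e^{2\tr g(U)}]$. Together with Cramer's rule, it also gives
\begin{equation}\label{eqn:cramer}
\ee\Big[\prod_jv(x_j)\Big]=\frac{\det(\langle\psi_j,v\tilde\psi_k\rangle)}{\det(\langle\psi_j,\tilde\psi_k\rangle)}=\det A\cdot\frac{(A^{-1}b)_{N-1}}{d_{N-1}} .
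\end{equation}

Crude bounds on the last factor are enough. We have $\|A^{-1}\|\le1/\inf v$ and $\|\Phi\|_\infty\le CN^{1/4}$. By Cauchy--Schwarz and \eqref{eqn:rec}, $\|\psi_j\|_1^2\le\pi\int(1+x^2)\psi_j^2\le3\pi$ for $j<N$. Thus $|b|\le CN^{3/4}\sup v$, and
\[
|A^{-1}b|\le CN^{3/4}\e^{4\|g\|_\infty}.
\]
For the denominator, integration by parts gives $\langle\psi_k',\Phi\rangle=\sqrt N\delta_{k0}$. By \eqref{eqn:rec},
\[
d_1=-2,\qquad\sqrt{k+1}\,d_{k+1}=\sqrt k\,d_{k-1}\quad(k\ge1).
\]
Also $d_0=\frac{\sqrt N}2(\int\psi_0)^2=\sqrt{2\pi}$. The sequence $\sqrt{k+1}\,|d_k|$ is thus increasing along even $k$ and along odd $k$, and so $|d_{N-1}|\ge2N^{-1/2}$. Inserting these bounds in \eqref{eqn:cramer} completes the proof.
\end{proof}

\subsection{Exponential moment and variance for the GUE}

The first lemma is a form of the concentration inequality of Breuer and Duits \cite{BD}, with a direct proof.

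\begin{lem}\label{lem:gue-exp}
For every bounded measurable $g$,
\[
\log\ee\big[\e^{2X_g(U)}\big]\le2\e^{4\|g\|_\infty}\Var(\tr g(U)).
\]
\end{lem}

\begin{proof}
Let $F(\theta):=\log\ee[\e^{\theta X_g(U)}]$, so that $F(0)=F'(0)=0$. Then $F''(\theta)$ is the variance of $\tr g$ under the GUE law tilted by $\e^{\theta\tr g}$. The tilted law is again an orthogonal polynomial ensemble. It is the determinantal process associated with the orthogonal projection $\Pi_\theta$ onto $u\mathcal V$, where $u:=\e^{\theta g/2}$.

We have $\Pi_\theta=u\Pi u^{-1}\Pi_\theta$ and $(1-\Pi_\theta)u\Pi=0$. Since $g$ and $u$ commute,
\[
(1-\Pi_\theta)g\Pi_\theta=(1-\Pi_\theta)u\,\big[(1-\Pi)g\Pi\big]\,u^{-1}\Pi_\theta .
\]
Taking Hilbert--Schmidt norms and using \eqref{eqn:detvar}, we find $F''(\theta)\le\e^{2|\theta|\|g\|_\infty}F''(0)$. Now integrate twice.
\end{proof}

\begin{lem}\label{lem:gue-var}
Let $1/2<s<1$. Then $\Var(\tr g(U))\le C\|g\|_{H^s}^2$ for all $g\in H^s(\rr)$.
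\end{lem}

\begin{proof}
Write $\psi=\psi_N$. By \eqref{eqn:ode} and \eqref{eqn:hermite}, $|\psi''|\le CN^2\omega^{3/4}$. Fix $x$ and let $\ell:=cN^{-1}\omega(x)^{-1/2}\le cN^{-2/3}$. If $c$ is small, $\omega$ stays within a factor $2$ of $\omega(x)$ on $I=[x,x+\ell]$. Taylor's formula gives
\[
|\psi'(x)|\le2\ell^{-1}\sup_I|\psi|+\ell\sup_I|\psi''|\le CN\omega(x)^{1/4}.
\]
By \eqref{eqn:rec}, $\psi_{N-1}=\frac x2\psi+\frac1N\psi'$. So \eqref{eqn:CD} becomes
\[
K(x,y)=\frac{\psi(x)\psi'(y)-\psi'(x)\psi(y)}{N(x-y)}-\frac12\psi(x)\psi(y),
\]
and therefore
\begin{equation}\label{eqn:Kbound}
K(x,y)^2\le\frac C{(x-y)^2}\bigg(\sqrt{\frac{\omega(x)}{\omega(y)}}+\sqrt{\frac{\omega(y)}{\omega(x)}}\bigg)+\psi(x)^2\psi(y)^2 .
\end{equation}

We now estimate the double integral in \eqref{eqn:detvar}. By \eqref{eqn:CD}, $\iint(x-y)^2K(x,y)^2=2$. So the region $|x-y|>1$ contributes at most $C\|g\|_\infty^2$, and so does the last term of \eqref{eqn:Kbound}. For $|r|\le1$ we have $\omega(y+r)/\omega(y)\le1+2|r|/\kappa(y)$, where $\kappa(y):=||y|-2|$. By the symmetry between $x$ and $y$,
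\[
\Var(\tr g(U))\le C\|g\|_\infty^2+C\int_{-1}^1\frac{\mathrm dr}{r^2}\int(g(y+r)-g(y))^2\bigg(1+\sqrt{\frac{|r|}{\kappa(y)}}\bigg)\dd y .
\]
The square root is at most $1$ where $\kappa(y)\ge|r|$, and its integral over the remaining set is $8|r|$. By \eqref{eqn:sobolev}, the inner integral is at most
\[
2\|g(\cdot+r)-g\|_2^2+8|r|\,\|g(\cdot+r)-g\|_\infty^2\le C|r|^{2s}\|g\|_{H^s}^2 .
\]
Since $2s>1$, the integral over $r$ converges.
\end{proof}

\subsection{Proof of Theorem \ref{thm:goe}}

If $\|g\|_{H^s}\le1$, then $\|g\|_\infty\le C$. Apply Proposition \ref{prop:goe-gue} and Lemmas \ref{lem:gue-exp} and \ref{lem:gue-var} to $\pm g$:
\[
\big(\ee\big[\e^{\pm X_g(G)}\big]\big)^2\le CN^{5/4}\,\ee\big[\e^{\pm2X_g(U)}\big]\le CN^{5/4}.
\]
The theorem follows from $\e^{|x|}\le\e^x+\e^{-x}$. \qed

\section{Proof of main results}\label{sec:proof}

\subsection{Proof of Theorem \ref{thm:main}}

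We may assume $\eps<1/2$. Let $\chi:\rr\to[0,1]$ be smooth, compactly supported in $(-4,4)$, and equal to $1$ on $[-3,3]$. By Theorem \ref{thm:ll},
\[
\Var\big(\tr((1-\chi)\varphi)(H)\big)\le N^2\|\varphi\|_\infty^2\,\pp[\|H\|>3]\le C\|\varphi\|_{H^{1/2+\eps}}^2 .
\]
Multiplication by $\chi$ is bounded on $H^{1/2+\eps}$, so we may assume that $\varphi$ has compact support in $(-4,4)$.

Let $\eta=N^{-a}$ be as in Theorem \ref{thm:low}, and write $\varphi=P_\eta\star\varphi+g$. Since $1-\e^{-\eta|\xi|}\le(\eta|\xi|)^{\eps/2}$, we have
\[
\|g\|_{H^{1/2+\eps/2}}^2\le CN^{-a\eps}\|\varphi\|_{H^{1/2+\eps}}^2 .
\]
Theorem \ref{thm:high}, with $s=1/2+\eps/2$ and $\delta=a\eps$, gives $\Var(\tr g(H))\le C\|\varphi\|_{H^{1/2+\eps}}^2$. Theorem \ref{thm:low} gives the same bound for $P_\eta\star\varphi$. \qed

\subsection{Proof of Corollary \ref{cor:clt}}

For $f\in C_c^\infty(\rr)$, the statistic $\mathcal N_N(f)$ converges to a centered Gaussian of variance $V(f)$ \cite[Theorem 1]{Sh}. Theorem \ref{thm:main} then implies $V(f)\le C\|f\|_{H^{1/2+\eps}}^2$ for such $f$. Each $c_k$ is continuous in the supremum norm. By Fatou's lemma, \eqref{eqn:V} therefore defines a bounded quadratic form on all of $H^{1/2+\eps}$.

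Choose $f_n\in C_c^\infty(\rr)$ with $f_n\to\varphi$ in $H^{1/2+\eps}$. Then $V(f_n)\to V(\varphi)$, and Theorem \ref{thm:main} gives $\sup_N\|\mathcal N_N(\varphi)-\mathcal N_N(f_n)\|_{L^2}\to0$. The claim follows. \qed

\begin{thebibliography}{99}

\bibitem{AGZ} G.~W. Anderson, A. Guionnet, and O. Zeitouni. \emph{An introduction to random matrices}. Cambridge University Press, 2010.

\bibitem{AW} R. Askey and S. Wainger. Mean convergence of expansions in Laguerre and Hermite series. \emph{Amer. J. Math.}, 87:695--708, 1965.

\bibitem{BK} F. Benaych-Georges and A. Knowles. Lectures on the local semicircle law for Wigner matrices. In \emph{Advanced topics in random matrices}, Panor. Synth\`eses 53. Soc. Math. France. arXiv:1601.04055.

\bibitem{Bo} P. Bourgade. Extreme gaps between eigenvalues of Wigner matrices. \emph{J. Eur. Math. Soc.}, 24:2823--2873, 2022.

\bibitem{BCL} J. Boursier, D. Chafa\"i, and C. Labb\'e. Universal cutoff for Dyson Ornstein Uhlenbeck process. \emph{Probab. Theory Related Fields}, 185:449--512, 2023.

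\bibitem{BD} J. Breuer and M. Duits. The Nevai condition and a local law of large numbers for orthogonal polynomial ensembles. \emph{Adv. Math.}, 265:441--484, 2014.

\bibitem{ChLi} X. Chen and S. Li. Low-degree hardness rules out eigenvalue tests but not eigenvector tests. Preprint, arXiv:2611.34728, 2026.

\bibitem{CiLo} G. Cipolloni and P. Lopatto. Sobolev convergence of log-determinants for smooth Wigner matrices. Preprint, arXiv:2605.27222, 2026.

\bibitem{EPRSY} L. Erd\H{o}s, S. P\'ech\'e, J.~A. Ram\'irez, B. Schlein, and H.-T. Yau. Bulk universality for Wigner matrices. \emph{Comm. Pure Appl. Math.}, 63:895--925, 2010.

\bibitem{ESY} L. Erd\H{o}s, B. Schlein, and H.-T. Yau. Universality of random matrices and local relaxation flow. \emph{Invent. Math.}, 185:75--119, 2011.

\bibitem{EY} L. Erd\H{o}s and H.-T. Yau. Universality of local spectral statistics of random matrices. \emph{Bull. Amer. Math. Soc.}, 49:377--414, 2012.

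\bibitem{EYY} L. Erd\H{o}s, H.-T. Yau, and J. Yin. Rigidity of eigenvalues of generalized Wigner matrices. \emph{Adv. Math.}, 229:1435--1515, 2012.

\bibitem{FR} P.~J. Forrester and E.~M. Rains. Inter-relationships between orthogonal, unitary and symplectic matrix ensembles. In \emph{Random matrix models and their applications}, MSRI Publ. 40, 2001. arXiv:solv-int/9907008.

\bibitem{Gu} J. Gunson. Proof of a conjecture by Dyson in the statistical theory of energy levels. \emph{J. Math. Phys.}, 3:752--753, 1962.

\bibitem{Jo} K. Johansson. On fluctuations of eigenvalues of random Hermitian matrices. \emph{Duke Math. J.}, 91:151--204, 1998.

\bibitem{KKP} A.~M. Khorunzhy, B.~A. Khoruzhenko, and L.~A. Pastur. Asymptotic properties of large random matrices with independent entries. \emph{J. Math. Phys.}, 37:5033--5060, 1996.

\bibitem{Ko} P. Kopel. Regularity conditions for convergence of linear statistics of GUE. Preprint, arXiv:1510.02988, 2015.

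\bibitem{LS} B. Landon and P. Sosoe. Almost-optimal bulk regularity conditions in the CLT for Wigner matrices. Preprint, arXiv:2204.03419, 2022.

\bibitem{LP} A. Lytova and L. Pastur. Central limit theorem for linear eigenvalue statistics of random matrices with independent entries. \emph{Ann. Probab.}, 37:1778--1840, 2009.

\bibitem{Mu} B. Muckenhoupt. Mean convergence of Hermite and Laguerre series. II. \emph{Trans. Amer. Math. Soc.}, 147:433--460, 1970.

\bibitem{Sh} M. Shcherbina. Central limit theorem for linear eigenvalue statistics of the Wigner and sample covariance random matrices. \emph{J. Math. Phys. Anal. Geom.}, 7:176--192, 2011.

\bibitem{SW} P. Sosoe and P. Wong. Regularity conditions in the CLT for linear eigenvalue statistics of Wigner matrices. \emph{Adv. Math.}, 249:37--87, 2013.

\bibitem{Wa} F.-Y. Wang. Logarithmic Sobolev inequalities on noncompact Riemannian manifolds. \emph{Probab. Theory Related Fields}, 109:417--424, 1997.

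\bibitem{Zh} A. Zhang. Almost-optimal bulk regularity conditions in the CLT for G$\beta$E. Preprint, arXiv:2610.24211, 2026. Our description refers to the version with this title; the preprint is also listed as \emph{Almost-optimal CLT for G$\beta$E via Lorentzian polynomials}.

\end{thebibliography}

\end{document}
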